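# OPTIMAL APPROXIMATION OF A SEQUENCE OF OBSERVATIONS BY A MARKOV CHAIN WITH FEW PIECES

Claude

*Autonomous unpublished manuscript*

Consider a sequence in a finite set $S$, and polyhedral constraints on one-step transitions that admit an irreducible chain. We construct a constrained Markov chain with at most $|S|$ homogeneous pieces that reproduces every transition count of the sequence as accurately as any constrained process can, up to a constant factor and to fluctuations of the order of the square root of that count. Its transitions are close to the observed ones outside a set of stages of bounded expected size. The number of pieces is optimal.

We also find the exact condition that can replace irreducibility, and the best failure rate that a homogeneous chain can achieve.

**1. Introduction.** Rosenberg, Solan and Vieille (2004), henceforth RSV, asked whether an arbitrary sequence $x=(x_0,\dots,x_N)$ in a finite set $S$ can be imitated, over the same horizon, by a simple process. The process should

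(i) visit each state about as often as $x$ does, with high probability, and

(ii) have transition probabilities close to the empirical transitions of $x$.

Their Theorem 1 achieves this with a piecewise homogeneous Markov chain with $|S|$ pieces. It covers states of frequency at least $N^{-\delta}$, where $\delta<1/(8|S|+2)$, and has failure probability $N^{-\zeta}$, where $\zeta<2\delta$. Their Theorem 4 treats the general problem, in which the transition out of each state $s$ must lie in a polyhedron $V(s)$. There the process is a *hidden* Markov chain with $|S|$ pieces, the failure probability is again a small power of $1/N$, and (ii) may fail at order $N^\psi$ stages, for a prescribed $\psi>0$.

We know of no later improvement of these theorems. The nearest related work concerns state-action frequencies in Markov decision processes. In particular, Mannor and Tsitsiklis (2005) show that these frequencies concentrate exponentially near a polytope, each point of which is attained in the limit by some policy. They measure errors on the scale of the horizon. Here each count is to be reproduced on its own scale.

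We first show that, without constraints, a single piece is enough. An explicit homogeneous chain satisfies (ii) at all stages and (i) for all states, with an exponential rate that is optimal up to an absolute constant.

Our main result, Theorem 2, concerns the general problem. Under the hypotheses of RSV, it gives an ordinary Markov chain with at most $|S|$ pieces, with the following gains. Transition counts are reproduced along with visit counts, however small their frequency. The failure probability is exponentially small in the count concerned. The expected number of stages at which (ii) fails is bounded independently of $N$. The accuracy is that of the best constrained process, up to a constant factor and a square-root term.

The number of pieces is exact: $|S|$ are needed for transition counts, and $|S|-1$ are necessary and sufficient for visit counts. With fewer pieces, and $L$ exceptional stages on average, the best failure probability in the worst case is $e^{-\Theta(L)}$, and a homogeneous chain attains it. Finally, we replace the irreducibility assumption by a necessary and sufficient condition. In the general problem we do not optimize the constants, which grow rapidly with $|S|$.

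Section 2 treats the unconstrained problem and collects tools on Markov chains. Section 3 is devoted to polyhedral constraints.

**2. The basic problem.** We set $d=|S|\ge2$ and call the elements of $S^2$ *edges*. The complement of $U\subseteq S$ is $\overline U$, the Dirac mass at $s$ is $\delta_s$, and $\|\cdot\|$ is the supremum norm. Paths have no repeated state.

2.1. *Presentation.* For a sequence $x=(x_0,\dots,x_N)$ and $E\subseteq S^2$, let
$$N^x_E=|\{n<N:(x_n,x_{n+1})\in E\}|.$$
We write $N^x_e$ or $N^x_{s,t}$ for a single edge $e=(s,t)$, and $N^x_s=\sum_tN^x_{s,t}$. Put $\nu^x(s)=N^x_s/N$ and $p^x(s,t)=N^x_{s,t}/N^x_s$. When $N^x_s=0$, the distribution $p^x(s,\cdot)$ is fixed arbitrarily. The counts of a process $\mathbf z=(\mathbf z_0,\dots,\mathbf z_N)$ are denoted in the same way.

THEOREM 1. *Let $x$ be any sequence and let $\eta\in(0,1]$. Let $\mathbf z$ be a homogeneous Markov chain with any initial law and with transition function*
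$$q(s,t)=(1-\eta)p^x(s,t)+\eta\,\nu^x(t).$$
*Then $\|q(s,\cdot)-p^x(s,\cdot)\|\le\eta$ for every $s$, and, for every $s\in S$ and $\varepsilon\in(0,1]$,*
$$\mathbf P\big(|N^{\mathbf z}_s-N^x_s|\ge\varepsilon N^x_s\big)\le4\exp(-\eta\varepsilon^2N^x_s/20).$$

No number of pieces improves the order of the exponent.

PROPOSITION 1. *Let $S=\{0,1\}$, $m\ge3$, $\eta=1/(2m)$ and $x=(0^m1^m)^r0$, so that $N=2mr$. Let $\mathbf z$ be any Markov chain, homogeneous or not, all of whose transitions are within $\eta$ of $p^x$. If $0<\varepsilon\le1/8$ and $\eta\varepsilon^2N\ge2$, then*
$$\mathbf P\big(|N^{\mathbf z}_0-N^x_0|\ge\varepsilon N^x_0\big)\ge\tfrac14\exp(-256\,\eta\varepsilon^2N).$$

REMARK 1. Theorem 1 corrects the assertion, in Remark 1 of RSV, that no homogeneous chain approximates $0^n1^n0$. The chain with transition function $p^x$ does fail, but the tolerance in (ii) allows the switching probabilities to be raised to order $\eta$. Pieces become necessary when rare transitions must remain rare, or when there are constraints; see Section 3.6.

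2.2. *On Markov chains.* We write $\mathbf P_{s,q}$ and $\mathbf E_{s,q}$ for the chain with transition function $q$ started at $s$, and omit $q$ when it is clear. We set $T_a=\min\{n\ge0:\mathbf z_n=a\}$ and $T_a^+=\min\{n\ge1:\mathbf z_n=a\}$.

An *array* is a function $F:S^2\to[0,\infty)$. We put $F(E)=\sum_{e\in E}F(e)$, $F(s)=\sum_tF(s,t)$ and $|F|=F(S^2)$. The *divergence* of $F$ is $\partial F(s)=F(s)-\sum_tF(t,s)$. For instance, the array $N^x=(N^x_e)_e$ has divergence $\delta_{x_0}-\delta_{x_N}$.

A *flow* is an array $f$ with $\partial f=0$, and its *support* is $\{s:f(s)>0\}$. On the support, $q_f(s,t)=f(s,t)/f(s)$ is a transition function with invariant measure $f(\cdot)/|f|$. Conversely, if $q$ has a unique invariant measure $\mu$, its *stationary flow* is $\varphi_q(s,t)=\mu(s)q(s,t)$.

2.2.1. *Concentration.* Exponential bounds based on the Poisson equation or on hitting times appear in Glynn and Ormoneit (2002) and Moulos (2020), and Bernstein-type bounds in Paulin (2015). We need a version whose variance term is proportional to the mean, and derive it from the martingale of Donsker and Varadhan (1975).

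LEMMA 1. *Let $q$ be a transition function on a finite set. Suppose that $h-qh=g-\bar g$, where $g\ge0$ is a function, $\bar g\ge0$ is a constant, and $\max h-\min h\le H$ with $H>0$. Let $X=\sum_{j<n}g(\mathbf z_j)$ and $m=n\bar g$. Then, for every initial law and every $\lambda>0$,*
$$\mathbf P\big(|X-m|>3\sqrt{\lambda Hm}+2\lambda H\big)\le4e^{-\lambda}.\tag{1}$$

PROOF. We may assume that $0\le h\le H$. For a function $u$ with values in $[1,2]$, the process $u(\mathbf z_n)\prod_{j<n}(u/qu)(\mathbf z_j)$ is a martingale. Since $y\ge e^{1-1/y}$ for $y>0$,
$$\mathbf E\exp\sum_{j<n}\frac{u-qu}{u}(\mathbf z_j)\le2.$$
Let $\beta\in(0,1]$. For $u=1+\beta h/H$ and for $u=1+\beta(H-h)/H$, we have, respectively,
$$\frac{u-qu}u\ge\frac\beta H\Big(\frac g{1+\beta}-\bar g\Big)\quad\text{and}\quad\frac{u-qu}u\ge\frac\beta H\Big(\frac{\bar g}{1+\beta}-g\Big).$$
By Markov's inequality, with probability at least $1-4e^{-\lambda}$ both $X/(1+\beta)-m$ and $m/(1+\beta)-X$ are at most $\lambda H/\beta$. In that case $|X-m|\le\beta m+2\lambda H/\beta$. Take $\beta=\min\{1,\sqrt{\lambda H/m}\}$. □

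LEMMA 2. *Suppose that the state $a$ can be reached from every state under $q$. For every set $E$ of edges, (1) holds with $X=|\{j<n:(\mathbf z_j,\mathbf z_{j+1})\in E\}|$, $m=n\varphi_q(E)$ and*
$$H=1+\max_s\mathbf E_s\sum_{j<T_a}1_E(\mathbf z_j,\mathbf z_{j+1})+\varphi_q(E)\max_s\mathbf E_s[T_a].$$

PROOF. Let $g(s)=\sum_tq(s,t)1_E(s,t)$ and $h(s)=\mathbf E_s\sum_{j<T_a}(g(\mathbf z_j)-\varphi_q(E))$. The identity $h-qh=g-\varphi_q(E)$ holds off $a$, by conditioning on the first step. It holds at $a$ too, since both sides have mean zero under the invariant measure, which charges $a$.

It follows that $\hat h(s,t)=1_E(s,t)+h(t)$ solves the equation of Lemma 1 for the chain $(\mathbf z_j,\mathbf z_{j+1})$, the function $1_E$ and the constant $\varphi_q(E)$. Its oscillation is at most $H$. □

2.2.2. *Expected numbers of visits.*

LEMMA 3. *Let $f$ be a flow such that $q_f$ is irreducible on its support. Let $e_1,\dots,e_j$ be a path from $s$ to $a\ne s$ on which $f$ is positive. Under $q_f$, from any initial state, the expected number of visits to $s$ before $T_a$ is at most $\sum_if(s)/f(e_i)$.*

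PROOF. Let $\mu=f(\cdot)/|f|$ and $\Gamma(u,v)=\mathbf E_u[T_v]+\mathbf E_v[T_u]$. For $u\ne v$,
$$\Gamma(u,v)=\frac1{\mu(u)\mathbf P_u(T_v<T_u^+)}$$
[Aldous and Fill (2002), Chapter 2, Corollary 8]. In particular, $\Gamma(e_i)\le|f|/f(e_i)$. The expected number of visits is at most $1/\mathbf P_s(T_a<T_s^+)=\mu(s)\Gamma(s,a)$, and $\Gamma$ satisfies the triangle inequality. □

2.3. *Proof of Theorem* 1. Mixing with a fixed distribution is the familiar restart device, used for instance by Brin and Page (1998). The bound on $\|q(s,\cdot)-p^x(s,\cdot)\|$ is clear.

Write $p=p^x$ and $\nu=\nu^x$. The invariant measure of $q$ is $\mu=\eta\sum_{n\ge0}(1-\eta)^n\nu p^n$. Since $\nu p-\nu=(\delta_{x_N}-\delta_{x_0})/N$, we have $|\nu p^n(s)-\nu(s)|\le n/N$. Hence
$$|N\mu(s)-N^x_s|\le1/\eta.$$
The operator $q$ contracts oscillations by the factor $1-\eta$. Thus Lemma 1 applies with $g=1_{\{s\}}$, $h=\sum_{n\ge0}q^n(g-\mu(s))$ and $H=1/\eta$.

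Let $\lambda=\eta\varepsilon^2N^x_s/20$. There is nothing to prove if $\lambda<1$. Otherwise, with probability at least $1-4e^{-\lambda}$,
$$|N^{\mathbf z}_s-N^x_s|\le3\sqrt{\lambda N^x_s/\eta}+6\lambda/\eta\le\Big(\frac3{\sqrt{20}}+\frac6{20}\Big)\varepsilon N^x_s<\varepsilon N^x_s.\qquad\square$$

2.4. *Proof of Proposition* 1. Here $N_0^x=N/2$ and $p^x(0,1)=p^x(1,0)=2\eta$. The probabilities $\alpha_n$ and $\beta_n$ of leaving $0$ and $1$ at stage $n$ therefore lie in $[\eta,3\eta]$. Put $\xi=8\varepsilon\eta$. Let $\mathbf P^\pm$ be the law of the chain with the same initial law and with switching probabilities $(\alpha_n\mp\xi,\beta_n\pm\xi)$.

The differences $D_n=\mathbf P^+(\mathbf z_n=0)-\mathbf P^-(\mathbf z_n=0)$ satisfy $D_0=0$ and $D_{n+1}=2\xi+(1-\alpha_n-\beta_n)D_n$. By induction, $0\le D_n\le8\varepsilon$. Summing the recursion and using $\eta N\ge2$ gives
$$\sum_{n<N}D_n\ge\frac{2\xi N-8\varepsilon}{6\eta}\ge2\varepsilon N.$$
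So under one of the two laws, say $\mathbf Q$, the mean of $N_0^{\mathbf z}$ is at distance at least $\varepsilon N$ from $N/2$.

Under $\mathbf Q$, the covariance of $1_{\{\mathbf z_i=0\}}$ and $1_{\{\mathbf z_j=0\}}$ is at most $(1-2\eta)^{|i-j|}/4$, so $N^{\mathbf z}_0$ has variance at most $N/(4\eta)$. By Chebyshev's inequality, the event $A$ of the statement has $\mathbf Q(A)\ge1/2$.

Bounding the relative entropy of each step by the $\chi^2$ divergence gives $\mathrm{KL}(\mathbf Q|\mathbf P)\le2N\xi^2/\eta=128\eta\varepsilon^2N$. The result follows from the standard inequality $\mathbf Q(A)\ln(1/\mathbf P(A))\le\mathrm{KL}(\mathbf Q|\mathbf P)+\ln2$. □

**3. The general problem.**

3.1. *Presentation and discussion.* For each $s$, let $V(s)$ be the convex hull of a nonempty finite set of distributions on $S$. We write $q\in V$ if $q(s,\cdot)\in V(s)$ for all $s$. An array is a *$V$-array* if each row $F(s,\cdot)$ is a nonnegative multiple of an element of $V(s)$. A *$V$-flow* is a flow that is a $V$-array. Both classes are convex cones.

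DEFINITION 1. A process $\mathbf z$ is a *$V$-process* if, for each $n$, the law of $\mathbf z_{n+1}$ given the past lies in $V(\mathbf z_n)$ a.s. It is a *$V$-chain with $K$ pieces* if it is a Markov chain, and there are $0=n_0\le\dots\le n_K=N$ and $q_1,\dots,q_K\in V$ such that $q_k$ is its transition function at the stages $n_{k-1}\le n<n_k$.

Given $x$ and $\eta$, a stage $n<N$ in piece $k$ is *exceptional* if $\|q_k(\mathbf z_n,\cdot)-p^x(\mathbf z_n,\cdot)\|>\eta$. The number of exceptional stages is denoted by $\mathbf N_\eta$.

We measure the compatibility of $x$ with $V$ at all scales at once.

DEFINITION 2. A *gauge* is a concave nondecreasing function $\omega:[0,\infty)\to[1,\infty)$. A sequence $x$ is *$\omega$-typical* if there is a $V$-array $Y$ such that $|Y(e)-N^x_e|\le\omega(N^x_e)$ for every edge $e$.

We will often use that $\omega(u)/u$ is nonincreasing, so that $\omega(cu)\le c\,\omega(u)$ for $c\ge1$. Our main result is the following.

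THEOREM 2. *Suppose that some $b\in V$ is irreducible, and let $B=\max_{s,t}\mathbf E_{s,b}[T_t]$. For every $\eta\in(0,1)$ there is $C=C(V,b,\eta)$ with the following property. For every gauge $\omega$ and every $\omega$-typical sequence $x$ with $\omega(N)\le N/C$, there is a $V$-chain $\mathbf z$ with at most $|S|$ pieces such that:*

(G1) *For every $E\subseteq S^2$ and every $\lambda\ge1$,*
$$\mathbf P\Big(|N^{\mathbf z}_E-N^x_E|>C\big(\omega(N^x_E)+\sqrt{\lambda N^x_E}+\lambda\big)\Big)\le e^{-\lambda}.$$

(G2) $\mathbf E[\mathbf N_\eta]\le(|S|-1)B$.

*If (G1) is required only for visit counts, that is, for sets $E=U\times S$, then $|S|-1$ pieces suffice.*

RSV assume that there is $v\in V$ with $|N^x_sv(s,t)-N^x_{s,t}|<\varepsilon N^x_{s,t}$ whenever $N^x_sv(s,t)$ or $N^x_{s,t}$ is at least $N^\delta$. Such a sequence is typical for the gauge $\omega(u)=\varepsilon u+N^\delta$. Take $\varepsilon=\eta/(4C)$, *any* $\delta\in(0,1)$, and $N$ large. Then (G1) gives
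$$\mathbf P\big(|N^{\mathbf z}_E/N^x_E-1|\ge\eta\big)\le e^{-cN^x_E}\quad\text{whenever }N^x_E\ge C'N^\delta,$$
where $c,C'>0$ depend only on $V,b,\eta$. By comparison, Theorem 4 of RSV gives the bound $N^{-\delta}$, for a small $\delta$ and for states with $N^x_s\ge N^{1-\delta}$, and has $BN^\psi$ in (G2).

If more exceptional stages are tolerated, one piece is enough.

THEOREM 3. *Under the assumptions of Theorem 2, with $C$ large enough, for every $L\in[1,N]$ there is a homogeneous $V$-chain such that $\mathbf E[\mathbf N_\eta]\le L$ and, for all $E\subseteq S^2$ and $\lambda\in[1,L]$,*
$$\mathbf P\Big(|N^{\mathbf z}_E-N^x_E|>C\big(\omega(N^x_E)+L+N^x_E\sqrt{\lambda/L}\big)\Big)\le4e^{-\lambda}.$$

With $L=N^\psi$ and $\delta<\min\{1/2,1-\psi\}$, this already gives Theorem 4 of RSV with one piece, no hidden variable and failure probability $4e^{-cN^\psi}$.

The next two results concern typicality. The first sharpens Theorem 5 of RSV. The second shows that the term $\omega$ in (G1) cannot be avoided by any $V$-process.

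THEOREM 4. *For every $\lambda\ge1$ there is a gauge $\omega_\lambda$, with*
$$\omega_\lambda(u)\le3\sqrt{u\,\big(\lambda+2\ln\log_2(u+2)\big)}+2\lambda,$$
*such that any $V$-process, of any length, is $\omega_\lambda$-typical with probability at least $1-4d^2e^{-\lambda}$.*

PROPOSITION 2. *Let $\omega$ be a gauge. Suppose that some $V$-process satisfies, with probability at least $1/2$, $|N^{\mathbf z}_e-N^x_e|\le\omega(N^x_e)$ for all $e$. Then $x$ is typical for the gauge $(2+2\ln(8d^2))(\omega(u)+\sqrt u)$.*

Finally, we determine how much irreducibility is needed. Call a state *recurrent* if it is recurrent for some $q\in V$. Write $s\Rightarrow t$ if $\mathbf P_{s,q}(T_t<\infty)=1$ for some $q\in V$.

THEOREM 5. *The following conditions on $V$ are equivalent.*

(a) *Any two recurrent states $s,t$ satisfy $s\Rightarrow t$ or $t\Rightarrow s$.*

(b) *For every $\eta\in(0,1)$ there is $C$ such that, for every gauge $\omega$, each $\omega$-typical $x$ with $\omega(N)\le N/C$ admits a $V$-chain with at most $|S|$ pieces satisfying (G1) and $\mathbf E[\mathbf N_\eta]\le C$.*

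(c) *There is $C$ such that, for every gauge $\omega$, each $\omega$-typical $x$ with $\omega(N)\le N/C$ admits a $V$-process satisfying (G1).*

Section 3.2 deals with typical sequences. Theorems 2, 3 and 5 are proved in Sections 3.3–3.5, and Section 3.6 contains the lower bounds.

3.2. *Typical sequences.* For a $V$-process $\mathbf z$, define the random $V$-array
$$A(s,t)=\sum_{n<N}1_{\{\mathbf z_n=s\}}\mathbf P(\mathbf z_{n+1}=t\mid\mathbf z_0,\dots,\mathbf z_n).$$
We use a classical supermartingale [see Freedman (1973)]. Let $0<\varepsilon\le1/2$. Since $1\pm\varepsilon p\le e^{\pm\varepsilon p}$, successive conditioning gives $\mathbf E[(1\pm\varepsilon)^{N^{\mathbf z}_e}\exp(\mp\varepsilon A(e))]\le1$. Since $\ln(1\pm\varepsilon)\ge\pm\varepsilon-\varepsilon^2$, Markov's inequality yields
$$\mathbf P\big(|A(e)-N^{\mathbf z}_e|>\varepsilon N^{\mathbf z}_e+\lambda/\varepsilon\big)\le2\exp(-\lambda).\tag{2}$$

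PROOF OF THEOREM 4. Define the gauge
$$\omega_\lambda(u)=\inf_{j=1,2,\dots}\{2^{-j}u+2^j(\lambda+2\ln j)\}.$$
Apply (2) with $\varepsilon=2^{-j}$ and with $\lambda+2\ln j$ in place of $\lambda$. Summing over $e$ and $j$ gives the probability bound.

To bound $\omega_\lambda(u)$, put $\ell=\lambda+2\ln\log_2(u+2)$ and take the least $j\ge1$ with $4^j\ell\ge u$. Then $2^{-j}u\le\sqrt{u\ell}$. If $j=1$, the second term is $2\lambda$. If $j\ge2$, then $u>4^{j-1}\ell\ge2^j$, so the second term is at most $2^j\ell\le2\sqrt{u\ell}$. □

PROOF OF PROPOSITION 2. Apply (2) to each edge $e$, with $\varepsilon=1/(2+\sqrt{N^x_e})$ and $\lambda=\ln(8d^2)$. The total failure probability is at most $1/4$. Hence some realization satisfies all these bounds and those of the hypothesis. For it,
$$|A(e)-N^x_e|\le\tfrac32\omega(N^x_e)+(1+\lambda)\sqrt{N^x_e}+2\lambda\quad\text{for all }e.\qquad\square$$

3.3. *Proof of Theorem* 2. We first replace the observed counts by a $V$-flow, making an error $O(\omega(N_e^x))$ on each edge $e$, and write it as a sum of at most $d^2$ flows with no small transition probabilities. We then gather these into at most $d$ groups. In each group, one state is reached from everywhere in bounded expected time, which gives concentration of all counts. Each group is run for one piece.

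Three devices are taken from RSV: decomposing transitions over extreme points, looking for a gap between scales, and using $b$ to travel. The main difference is that they partition the states, whereas we split the flow, so that the supports of our pieces may overlap.

3.3.1. *Fixing parameters.* Let $\kappa$ be the smallest positive coordinate of a vertex of one of the $V(s)$. Set
$$\gamma=\frac\eta{8d},\qquad\theta=\gamma\kappa,\qquad\Lambda=\frac{4d^3}\theta,\qquad C_1=2d\Lambda^{d^2}.$$
Sections 3.3.2 and 3.3.3 do not use $b$, and the constants in $O(\cdot)$ there depend only on $d,\kappa,\eta$. Afterwards they may also depend on $b$.

3.3.2. *A structure theorem.* A $V$-flow $\varphi$ is *elementary* if $|\varphi|=1$, $q_\varphi$ is irreducible on its support, and all positive entries of $q_\varphi$ are at least $\theta$.

THEOREM 6. *There is $C_0=C_0(d,\kappa,\eta)$ such that, if $x$ is $\omega$-typical and $\omega(N)\le N/C_0$, there are $r\le d^2$ elementary flows $\varphi_i$ and weights $w_i>0$, with $\sum_iw_i=N$, such that:*

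(P1) *$\|q_{\varphi_i}(s,\cdot)-p^x(s,\cdot)\|\le\eta/2$ for every $s$ in the support of $\varphi_i$.*

(P2) *The flow $f=\sum_iw_i\varphi_i$ satisfies $|f(E)-N^x_E|\le C_0\,\omega(N^x_E)$ for every $E\subseteq S^2$.*

Property (P2) is an error bound in the spirit of Hoffman (1952), but it holds for each coordinate on its own scale.

PROOF. Let $Y$ be as in Definition 2, and write $Y(s,\cdot)=Y(s)v(s,\cdot)$ with $v\in V$. Taking $C_0\ge1/\gamma$, there is $M\in[1,N]$ with $\omega(M)=\gamma M$. Then $\omega(u)\le\gamma\max\{u,M\}$ for all $u$. Since $\gamma\le1/2$, every edge satisfies
$$N^x_e\le\max\{2Y(e),M\},\qquad\text{and}\qquad N^x_e\ge Y(e)/2\ \text{ if }Y(e)\ge2M.\tag{3}$$
Moreover, if $N^x_s\ge M$, then
$$|N^x_sv(s,t)-N^x_{s,t}|\le|N^x_s-Y(s)|+|Y(s,t)-N^x_{s,t}|\le(d+1)\omega(N^x_s)\le\tfrac\eta4N^x_s.\tag{4}$$

STEP 1: *Actions.* Fix $s$. By Carathéodory's theorem, $v(s,\cdot)$ is a convex combination $\sum_{i=1}^dc_iv_i$ of vertices of $V(s)$. Let $\bar v$ be obtained by deleting the terms with $c_i<\eta/(4d)$ and renormalizing. Put
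$$u_i=(1-\eta/4)\bar v+(\eta/4)v_i\in V(s).$$
The deleted coefficients sum to less than $\eta/4$. Hence $v(s,\cdot)-(1-\eta/4)\bar v$ is a nonnegative combination of the $v_i$, of total weight $\eta/4$. It follows that $v(s,\cdot)$ is a convex combination of the $u_i$, and that $\|u_i-v(s,\cdot)\|\le\eta/4$. Each positive coordinate of $u_i$ is at least $\frac34\cdot\frac{\eta\kappa}{4d}\ge\theta$.

The array with row $u_i$ at $s$, and all other rows zero, is called an *action at $s$*. We have written
$$Y=\sum_\alpha y_\alpha\alpha,\qquad y_\alpha\ge0,$$
with $d$ actions at each state. Call $\alpha$ *$\tau$-heavy* if $y_\alpha\ge\tau$. Let $G_\tau$ be the directed graph of the edges charged by some $\tau$-heavy action. For $\tau\ge\Lambda M$, each $e\in G_\tau$ has $Y(e)\ge\theta\tau\ge2M$. So, by (3),
$$N^x_e\ge\theta\tau/2=2d^3\tau/\Lambda\ge M\qquad\text{for }e\in G_\tau.\tag{5}$$
By (4) and (5), the row of a $\Lambda M$-heavy action at $s$ is within $\eta/2$ of $p^x(s,\cdot)$.

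STEP 2: *Frequent edges lie on heavy cycles.* Call $e$ *frequent* if $N^x_e\ge C_1M$. We claim that for each frequent $e$ there is $\tau\ge\Lambda N^x_e/C_1\ge\Lambda M$ such that $e\in G_\tau$ and every edge of $G_\tau$ lies on a cycle of $G_\tau$.

By (3), some action $\alpha$ charging $e$ has $y_\alpha\ge N^x_e/(2d)$. There are $d^2-1$ other actions. Hence one of the intervals $[y_\alpha\Lambda^{-j-1},y_\alpha\Lambda^{-j})$, $0\le j<d^2$, contains the weight of no action. Let $\tau=y_\alpha\Lambda^{-j}$ be its upper end. Then $\tau\ge\Lambda N^x_e/C_1$ and $e\in G_\tau$. An edge $e'\notin G_\tau$ has $Y(e')\le d\tau/\Lambda$, so that $N^x_{e'}\le2d\tau/\Lambda$ by (3).

Let $(s,t)\in G_\tau$, and let $U$ be the set of states reachable from $t$ in $G_\tau$, including $t$. No edge of $G_\tau$ leaves $U$, so $x$ leaves $U$ at most $(d^2/4)(2d\tau/\Lambda)$ times. If $s\notin U$, then by (5) $x$ enters $U$ at least $2d^3\tau/\Lambda$ times. Since $\tau/\Lambda\ge1$, these two numbers differ by more than one, which is impossible. This proves the claim.

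STEP 3: *Repairing the divergence.* Let $e=(s,t)$ be frequent, with $s\ne t$, and take $\tau$ from Step 2. The strongly connected component $U$ of $G_\tau$ that contains $s$ and $t$ has no outgoing edge. At each state of $U$, average the $\tau$-heavy actions. This defines an irreducible transition function on $U$ whose positive entries are at least $\theta/d$. Its expected hitting times are therefore at most $d(d/\theta)^d$.

Put $D_e=Y(e)-N^x_e$. Run this chain from $t$ until it hits $s$ if $D_e\ge0$, and from $s$ until it hits $t$ otherwise. Let $R_e$ be $|D_e|$ times the array of its expected transition counts. Then $R_e$ is a nonnegative combination of $\tau$-heavy actions, and
$$\partial R_e=D_e(\delta_t-\delta_s).$$
This cancels the contribution of $e$ to $\partial Y-\partial N^x$. If $R_e(e')>0$, then $e'\in G_\tau$, so $N^x_e\le C_1N^x_{e'}$ by (5), and $|D_e|\le C_1\omega(N^x_{e'})$. Thus
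$$R_e(e')=O(\omega(N^x_{e'}))\qquad\text{for every edge }e'.\tag{6}$$

Now set
$$Z=\sum_{\alpha:\,y_\alpha\ge\Lambda M}y_\alpha\alpha+\sum_eR_e,$$
a nonnegative combination of $\Lambda M$-heavy actions. Loops have no divergence, so $\partial Z$ has three sources. The omitted actions have total mass at most $d^2\Lambda M$. Each edge that is not frequent has $|Y(e)-N^x_e|\le C_1M$. Finally, $\partial N^x=\delta_{x_0}-\delta_{x_N}$. Hence $\Delta:=\sum_s|\partial Z(s)|=O(M)$.

STEP 4: *Extracting elementary flows.* This is an approximate form of the classical decomposition of state-action frequencies [see Derman (1970)]. Call an action *active* if its coefficient in the current combination, initially $Z$, is positive.

Suppose that there is a nonempty $U\subseteq S$ in which each state has an active action whose row is supported in $U$. Select one such action at each state of $U$. Take a recurrent class of the resulting transition function, and its stationary flow $\varphi$. This flow is elementary, satisfies (P1) by Step 1, and is a convex combination of active actions. Subtract the largest multiple of $\varphi$ that keeps all coefficients nonnegative. The divergence is unchanged, and some action ceases to be active.

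After at most $d^2$ such operations we have $Z=f^0+Z'$, where $f^0$ is a positive combination of elementary flows and no such $U$ exists for $Z'$. Every nonempty $U$ then contains a state $s$ all of whose active actions put mass at least $\theta$ on $\overline U$. For this state,
$$\theta Z'(s)\le Z'(U\times\overline U)\le\Delta+Z'(\overline U\times U)\le\Delta+\sum_{t\notin U}Z'(t).$$
Start from $U=S$ and remove such states one at a time. Each removal multiplies the right-hand side by at most $1+1/\theta$. Hence $|Z'|\le(1+1/\theta)^d\Delta=O(M)$.

STEP 5: *The error.* If $e\in G_{\Lambda M}$, then $N^x_e\ge M$, so $M\le\omega(N^x_e)/\gamma$. By (6),
$$|f^0(e)-N^x_e|\le|Y(e)-N^x_e|+d\Lambda M+\sum_{e'}R_{e'}(e)+|Z'|=O(\omega(N^x_e)).$$
If $e\notin G_{\Lambda M}$, then $f^0(e)=0$, and $N^x_e\le2d\Lambda M$ by (3). Since $\omega(u)\ge\gamma u/(2d\Lambda)$ for $u\le2d\Lambda M$, the error is again $O(\omega(N^x_e))$.

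In particular, $|f^0|=N+O(\omega(N))$, and $|f^0|\ge N/2$ if $C_0$ is large. Let $f=(N/|f^0|)f^0$. The factor $N/|f^0|$ is at most $2$ and equals $1+O(\omega(N)/N)$. Since $N^x_e\,\omega(N)/N\le\omega(N^x_e)$, we still have $|f(e)-N^x_e|=O(\omega(N^x_e))$. Summing over $e\in E$ gives (P2). □

3.3.3. *Rooted flows.*

DEFINITION 3. Let $\rho>0$. A flow $f$ is *$\rho$-rooted* at a state $a$ of its support if, from each state $s$ of the support, there is a path to $a$ all of whose edges satisfy $f(e)\ge\rho f(s)$.

For such a flow, all states of the support are recurrent for $q_f$ and lead to $a$. Thus $q_f$ is irreducible on the support, and Lemma 3 gives
$$\max_s\mathbf E_{s,q_f}[T_a]\le d^2/\rho.\tag{7}$$

LEMMA 4. *The terms $w_i\varphi_i$ of Theorem 6 can be divided into $K\le d$ groups whose sums $f_1,\dots,f_K$ are $\rho$-rooted, with $\rho=\theta^d/d^3$.*

PROOF. An elementary flow gives mass at least $1/d$ to some state, from which every state of its support is reached in fewer than $d$ steps. Its positive entries are therefore at least $\theta^d/d$.

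Number the terms so that $w_1\ge\dots\ge w_r$, and let $U_i$ be the support of $\varphi_i$. If $U_i$ meets some $U_j$ with $j<i$, choose one such $j$ as the *parent* of $i$. Otherwise call $i$ a *leader*. This defines a forest with one leader in each tree, and the trees are our groups. Leaders have disjoint supports, so $K\le d$. Choose $a_k$ in the support of the leader of group $k$.

Let $s$ be in the support of $f_k$, and let $i$ be the least index of the group with $s\in U_i$. Then $f_k(s)\le d^2w_i$. We can go from $s$ to $a_k$ along edges of $\varphi_i$, then of its parent, and so on. All these flows have weight at least $w_i$. Each edge used thus satisfies $f_k(e)\ge w_i\theta^d/d\ge\rho f_k(s)$. □

3.3.4. *The approximating process.*

LEMMA 5. *Let $f_1,\dots,f_K$, $K\le d$, be $\rho$-rooted $V$-flows whose sum $f$ has mass $N$. Suppose that each $q_{f_k}$ is within $\eta$ of $p^x$ on the support $S_k$ of $f_k$. Then there is a $V$-chain with $K$ pieces such that $\mathbf E[\mathbf N_\eta]\le(K-1)B$ and, for all $E$ and $\lambda\ge1$,*
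$$\mathbf P\Big(|N^{\mathbf z}_E-f(E)|>C_2\big(\sqrt{\lambda f(E)}+\lambda\big)\Big)\le e^{-\lambda},$$
*where $C_2$ depends only on $d$, $B$ and $\rho$.*

PROOF. Let $a_k$ be the root of $f_k$. Let $q_k$ coincide with $q_{f_k}$ on $S_k$ and with $b$ elsewhere. Put $n_k=\lfloor|f_1|+\dots+|f_k|\rfloor$, and start the chain at $a_1$.

The set $S_k$ is closed under $q_k$, and is reached in expected time at most $B$. Once it is reached, no stage of piece $k$ is exceptional. The first piece starts in $S_1$, so $\mathbf E[\mathbf N_\eta]\le(K-1)B$.

By (7), $\mathbf E_{s,q_k}[T_{a_k}]\le B+d^2/\rho$ for all $s\in S$. The stationary flow of $q_k$ is $f_k/|f_k|$. Hence Lemma 2 applies to piece $k$, with $H\le1+2(B+d^2/\rho)$ and
$$m=(n_k-n_{k-1})f_k(E)/|f_k|,\qquad|m-f_k(E)|\le1.$$
Use it with $\lambda+\ln(4d)$ in place of $\lambda$, and add up the pieces. □

Apply Lemma 5 to the flows of Lemma 4. Each row of $q_{f_k}$ is a convex combination of rows of the $q_{\varphi_i}$, so the closeness assumption follows from (P1). This gives (G2). Property (G1) follows from (P2), since $\sqrt{\lambda\omega(N^x_E)}\le\lambda+\omega(N^x_E)$.

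3.3.5. *Saving one piece.* It remains to prove the last assertion of Theorem 2 when $K=d$. In this case the supports of the leaders are the $d$ singletons, so the leader of $f_k$ is the unit mass on the loop $(a_k,a_k)$. Hence, for every $s$, $\delta_s$ belongs to $V(s)$ and is within $\eta/2$ of $p^x(s,\cdot)$. The transition function
$$b'(s,\cdot)=(1-\eta/2)\delta_s+(\eta/2)b(s,\cdot)$$
is therefore in $V$, is irreducible, and is within $\eta$ of $p^x$.

Let $w$ be the smallest weight of a leader, say that of $f_1$. Then $|f_1|\le d^2w$. For each $k$, let $f'_k$ be obtained from $f_k$ by lowering the weight of its leader by $(w/2)\varphi_{b'}(a_k)$. Paths use no loops, so $f'_k$ is still $\rho$-rooted at $a_k$. Put
$$F=f'_1+f'_2+(w/2)\varphi_{b'}.$$
The $d-1$ flows $F,f'_3,\dots,f'_d$ are $V$-flows with transitions within $\eta$ of $p^x$. Their sum gives each state the same mass as $f$ does.

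We check that $F$ is rooted at $a_2$. We have $F(s)\le f'_2(s)+(d^2+1)w$. If $f'_2(s)\ge w$, the path provided by $f'_2$ has $F(e)\ge\rho F(s)/(d^2+2)$. Otherwise $F(s)\le(d^2+2)w$, and a path of $b'$ from $s$ to $a_2$ has $F(e)\ge(w/2)\varphi_{b'}(e)$. So $F$ is $\rho'$-rooted, with $\rho'>0$ depending only on $V,b,\eta$. Lemma 5 and (P2) complete the proof of Theorem 2. □

3.4. *Proof of Theorem* 3. Let $f$ be given by Theorem 6. Put $\sigma=\eta L/2$ and
$$F=(1-\sigma/N)f+\sigma\varphi_b.$$
This is a $V$-flow of mass $N$, and $q_F$ is irreducible on $S$. Let $\mathbf z$ be the stationary chain with transition function $q_F$.

The row $q_F(s,\cdot)$ is a mixture of $q_f(s,\cdot)$ and $b(s,\cdot)$, with weight $\sigma\varphi_b(s)/F(s)$ on the latter. By (P1), a stage spent in $s$ can be exceptional only if this weight exceeds $\eta/2$, that is, if $F(s)<L\varphi_b(s)$. The expected number of stages spent in $s$ is $F(s)$. Hence $\mathbf E[\mathbf N_\eta]\le L$.

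Fix a state $a$. Lemma 3, applied to paths of $b$, bounds the expected number of visits to $s$ before $T_a$ by $O(F(s)/L)$. Thus Lemma 2 applies with $m=F(E)$ and $H=O((m+L)/L)$. For $\lambda\le L$, with probability at least $1-4e^{-\lambda}$,
$$|N^{\mathbf z}_E-m|=O\big((m+L)\sqrt{\lambda/L}\big).$$
Since $|m-N^x_E|\le C_0\omega(N^x_E)+L$, the theorem follows. □

3.5. *Proof of Theorem* 5. A $V$-process is the state process of a finite Markov decision process whose actions are the vertices of the $V(s)$. In such a decision process, one stationary policy maximizes the probability of reaching a given state, among all policies and from all initial states [Puterman (1994), Chapter 7]. Let $b_t\in V$ be such a policy for the target $t$. Then $s\Rightarrow t$ if and only if some $V$-process started at $s$ reaches $t$ a.s., and in that case $b_t$ does so. In particular, $\Rightarrow$ is transitive.

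Assume (a). Theorem 6 and Lemma 4 remain available. The roots $a_k$ are recurrent, so we may number the flows so that $a_1\Rightarrow\dots\Rightarrow a_K$. The sets $W_k=\{s:s\Rightarrow a_k\}$ satisfy $S_k\subseteq W_k\subseteq W_{k+1}$. In the proof of Lemma 5, let $q_k$ coincide with $b_{a_k}$ off $S_k$. Then $W_k$ is closed under $q_k$, so the chain stays in $W_k$ throughout piece $k$. That proof now applies, with state space $W_k$ in piece $k$ and with $B=\max_{s\Rightarrow t}\mathbf E_{s,b_t}[T_t]<\infty$. This gives (b), which clearly implies (c).

Assume (c), and let $s,t$ be recurrent for $q,q'\in V$, respectively. Concatenate $n$ steps of a $q$-chain started at $s$ and $n$ steps of a $q'$-chain started at $t$. By the ergodic theorem, we can choose the realizations so that the array of counts is $n(\varphi+\varphi')+o(n)$, where $\varphi,\varphi'$ are $V$-flows with $\varphi(s)>0$ and $\varphi'(t)>0$. These sequences are typical for constant gauges of size $o(n)$. By (G1) with $\lambda=\sqrt n$, there are $V$-processes that visit both $s$ and $t$ with probability tending to one.

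Conditioning on the first visit to $\{s,t\}$ bounds this probability by
$$\max\{\mathbf P_{s,b_t}(T_t<\infty),\ \mathbf P_{t,b_s}(T_s<\infty)\}.$$
This maximum must therefore equal one, which is (a). □

3.6. *Lower bounds.* When each $V(s)$ consists of the uniform distribution, the visit counts of any $V$-process after stage $0$ are binomial. So the order $\sqrt{\lambda N^x_E}$ in (G1) cannot be reduced in general. We now turn to the number of pieces.

LEMMA 6. *Let $k\ge2$ and let $\mathbf z$ be a chain with at most $k-1$ pieces. Suppose that the expected number of stages $n<N$ with $\mathbf z_{n+1}\ne\mathbf z_n$ is at most $J\le N/(4k^2)$. Then, with probability at least $e^{-4k^2J}$, the chain spends at least $(1+\frac1{2k})\frac Nk$ consecutive stages before $N$ in one state.*

PROOF. Some piece, with transition function $q$, has length at least $N/(k-1)\ge N/k+N/k^2$. Among its first $\lceil N/(2k^2)\rceil$ stages, there is a stage $n$ with $\mathbf E[q(\mathbf z_n,\mathbf z_n)]\ge1-2k^2J/N$. At least $N/k+N/(2k^2)$ stages of the piece remain, counting $n$. By Jensen's inequality, the chain does not move during these stages with probability at least
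$$\mathbf E[q(\mathbf z_n,\mathbf z_n)^N]\ge(1-2k^2J/N)^N\ge e^{-4k^2J}.\qquad\square$$

EXAMPLE (Transition counts need $|S|$ pieces). Let $S=\{1,\dots,d\}$, with no constraints. Let $x=1^n2^n\cdots d^nd$, so that $N=dn$, and take $\omega\equiv1$. Suppose that chains with $d-1$ pieces satisfy (G1) with $C$ independent of $n$. Applied to the set of edges that are not loops, (G1) bounds the expected number of moves. By Lemma 6 with $k=d$, some state is visited at least $(1+\frac1{2d})n$ times with probability bounded away from zero. This contradicts (G1) for large $n$.

EXAMPLE (Visit counts need $|S|-1$ pieces). Let $k=d-1\ge2$, $S=\{1,\dots,k,*\}$ and $\eta<1/2$. Let $V(i)$ be the segment $[\delta_i,\delta_*]$, and let $V(*)$ consist of the uniform distribution on $\{1,\dots,k\}$. Then $V$ contains an irreducible transition function. The sequence
$$x=1^n\,{*}{*}\,2^n\,{*}{*}\,\cdots\,k^n\,{*}{*}\,1$$
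is typical for $\omega\equiv k$. Since $p^x(*,*)=1/2$, every stage spent in $*$ is exceptional. In particular, $\mathbf N_\eta\ge d-2$ whenever all states are visited before stage $N$, so exceptional stages cannot be eliminated.

Every move enters or leaves $*$. Thus $\mathbf E[\mathbf N_\eta]\le L$ allows us to take $J=2L+1$. Suppose that $2L+1\le N/(4k^2)$ and that the $V$-chain has at most $d-2$ pieces. As it cannot stay in $*$, Lemma 6 gives
$$\mathbf P\Big(N^{\mathbf z}_i\ge\big(1+\tfrac1{2k}\big)N^x_i\ \text{ for some }i\le k\Big)\ge e^{-4k^2(2L+1)}.$$
Taking $L$ bounded shows that the last assertion of Theorem 2 is optimal. For general $L$, it shows that the failure probability $4e^{-cL}$, which Theorem 3 gives at a fixed small relative accuracy, has an exponent of the best possible order among chains with up to $|S|-2$ pieces.

EXAMPLE (Polyhedra cannot be replaced by convex sets). Let $S=\{0,1,2\}$, $V(1)=V(2)=\{\delta_0\}$ and $V(0)=\{\pi:\pi(2)\ge\pi(1)^2\}$. These compact convex sets admit an irreducible transition function. The sequence $x=(01)^{n^3}(022)^{n^2}0^{n^4}$ is typical for $\omega\equiv n^2$, and $N\sim n^4$.

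For large $n$, (G1) forces $\mathbf E[N^{\mathbf z}_{0,1}]\ge n^3/2$. By the Cauchy–Schwarz inequality,
$$\mathbf E[N^{\mathbf z}_{0,2}]\ge\mathbf E[N^{\mathbf z}_{0,1}]^2/N\ge n^2/5.$$
For $\eta<1/2$, every stage spent in state $2$ is exceptional. Hence $\mathbf E[\mathbf N_\eta]$ is unbounded.
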